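# A short proof of the cell 3-coloring theorem for $K_{3,3}$-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertrich, Schröder and Steiner proved that a $K_{3,3}$-minor-free graph has a nowhere-zero 3-flow if and only if the cells of each of its drawings can be properly 3-colored. We give a short proof by a single induction on supports of flows. In two supplementary sections we shorten the proofs of their companion theorems, and we disprove their conjectured extension to general graphs.

## 1. Known results and what is new

Graphs are finite and may have loops and parallel edges. Drawings are as in [4]. Edges may meet each other and themselves, in finitely many points in total, but may not pass through vertices. The *cells* of a drawing are the components of its complement in the plane. A *cell 3-coloring* uses three colors and gives different colors to the two sides of every edge segment. A graph is *universally cell 3-colorable* if each of its drawings has such a coloring.

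**Theorem 1** (Hertrich, Schröder and Steiner [4]). *A $K_{3,3}$-minor-free graph is universally cell 3-colorable if and only if it has a nowhere-zero $\mathbb Z_3$-flow.*

The only earlier proof I know is the one in [4]. It has four stages:

1. An induction based on Wagner's structure theorem decomposes a minimal counterexample into ten subgraphs, arranged like the edges of $K_5$.
2. These subgraphs are classified by their orientations, which defines an auxiliary graph on five vertices.
3. Orientations are transferred in both directions to show that the auxiliary graph is critical under vertex identification.
4. A case analysis excludes such a graph.

**What is new.** We replace the two notions of criticality in that proof by one notion, a *gap*, which treats zero and nonzero flow values symmetrically. Having a gap passes directly to the parts of a 2-sum. The induction therefore looks at just one 2-cut. It needs no ten-part decomposition, no auxiliary graph and no transfer stage. Section 2 contains the whole proof.

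Three ingredients are adapted from [4]: the distinction between zero and nonzero flow across a 2-cut, the degree check on five vertices, and redrawing a contracted subgraph inside a disc.

Sections 3 and 4 are not needed for Theorem 1. Section 3 gives short proofs of the companion theorems of [4]. Section 4 gives what is, to my knowledge, the first counterexample to the conjecture proposed there.

**Tools.** A *flow* is a $\mathbb Z_3$-valued function on the oriented edges with net outflow zero at every vertex. Reversing an edge negates its value. The *support* $\operatorname{supp} f$ is the set of edges on which $f\ne0$. For any function on the oriented edges, the net outflows at the vertices sum to zero. Hence conservation at all vertices but one implies conservation at the last.

Apart from the elementary fact that gluing two planar graphs along an edge preserves planarity, the proof uses two classical results. Both are also used in [4], the second in its clique-sum form.

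**(T)** (Tutte [6]) The faces of a plane graph can be properly 3-colored if and only if the graph has a nowhere-zero flow.

**(W)** (Wagner [8], Hall [3]) A simple 3-connected graph with no $K_{3,3}$ minor is planar or is $K_5$.

The *planarization* of a drawing is the plane graph obtained by placing a vertex at every intersection point. By (T), a drawing has a cell 3-coloring exactly when its planarization has a nowhere-zero flow.

## 2. The proof

Write $\triangle$ for symmetric difference. Call $A\subseteq E(G)$ a **gap** of $G$ if $A$ is not the support of a flow, but $A\triangle\{e\}$ is the support of a flow for every $e\in E(G)$.

**Lemma 2.** *A $K_{3,3}$-minor-free graph with a gap is planar.*

*Proof.* Take a counterexample $G$ with as few edges as possible and no isolated vertices. Let $A$ be a gap. For each edge $e$, choose a flow $f_e$ with support $A\triangle\{e\}$.

**Step 1: $G\neq K_5$.** Suppose $G=K_5$. If a vertex had degree at most 2 in $A$, it would have degree exactly 1 in some $A\triangle\{e\}$, which is impossible for a support. So the edges outside $A$ form a matching. In each case, sending one unit along each listed path or cycle gives a flow with support $A$, a contradiction.

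| Edges outside $A$ | Paths and cycles |
|---|---|
| none | the cycles $12345$, $13524$ |
| $13$ | the paths $123$, $143$, $153$ and the cycle $245$ |
| $13$, $24$ | the cycles $1234$, $125$, $345$ |

**Step 2: $G$ is loopless and 2-connected.** Otherwise $E(G)$ splits into nonempty sets $E_1,E_2$ that share at most one vertex. The restriction of a flow to either set is then a flow. Choose $d\in E_1$ and $e\in E_2$. Taking $f_e$ on $E_1$ and $f_d$ on $E_2$ gives a flow with support $A$, a contradiction.

**Step 3: a smaller counterexample.** We can split $E(G)$ into sets $E_1,E_2$, each with at least two edges, that share exactly two vertices $u,v$. If $G$ has two parallel edges, take them as one set. Otherwise (W) gives a 2-vertex cut $\{u,v\}$, and we take as one set the edges meeting one component of $G-\{u,v\}$.

Let $G_i$ be formed by $E_i$ and a new edge $p$ from $u$ to $v$. By 2-connectivity, each $E_i$ contains a $u$–$v$ path. So both $G_i$ are minors of $G$ with fewer edges. Since $G$ is nonplanar, one of them is nonplanar, say $G_1$. It remains to find a gap of $G_1$.

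Every flow $f$ on $G$ induces a flow $f'$ on $G_1$: keep its values on $E_1$, and let $p$ carry the net amount that $f$ sends from $u$ to $v$ through $E_2$. We claim:

> $(*)$ If $d\in E_1$, and $g$ is a flow on $G_1$ with $E_1\cap\operatorname{supp}g=E_1\cap A$, then exactly one of $g(p)$ and $f_d'(p)$ is zero.

If not, then $g(p)=\pm f'_d(p)$, because $\mathbb Z_3=\{0,\pm1\}$. Taking $g$ on $E_1$ and $\pm f_d$ on $E_2$ then gives a flow on $G$ with support $A$. This proves $(*)$.

Fix $e\in E_2$ and put
$$A_1=(\operatorname{supp}f'_e)\triangle\{p\}.$$
Then $E_1\cap A_1=E_1\cap A$, and $f'_e$ has support $A_1\triangle\{p\}$. For each $d\in E_1$, applying $(*)$ with $g=f'_e$ shows that $f'_d(p)\neq0$ if and only if $p\in A_1$. Thus $f'_d$ has support $A_1\triangle\{d\}$, and a flow $g$ with support $A_1$ would violate $(*)$. So $A_1$ is a gap of $G_1$, contradicting minimality. ∎

**Proof of Theorem 1.** If $G$ has a nowhere-zero flow, then so does the planarization of any drawing: give each segment the value of its edge. This direction holds for every graph.

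Now suppose that $G$ is $K_{3,3}$-minor-free and has no nowhere-zero flow. Choose a maximal set $C\subseteq E(G)$ such that $H=G/C$ has no nowhere-zero flow. Here all edges outside $C$ are retained, even if they become loops or parallel edges.

For every edge $e$ of $H$, the graph $H/e$ has a nowhere-zero flow. Extend it to a flow on $H$ by giving $e$ a value that balances one of its ends. This value must be zero, by the choice of $H$ (compare [5, Theorem 2.3(i)]). So $E(H)$ is a gap of $H$, and $H$ is planar by Lemma 2.

Take a polygonal plane embedding of $H$ and small disjoint discs around its vertices. Each vertex of $H$ represents a component of $(V(G),C)$. Erase the inside of its disc, draw that component there, and extend the edges arriving at the disc to their ends in $G$. We allow crossings inside the discs, and obtain a drawing of $G$.

Suppose that its planarization had a nowhere-zero flow. Summing the conservation equations within each disc would show that the values outside the discs form a nowhere-zero flow on $H$. This is impossible, so by (T) the drawing has no cell 3-coloring. ∎

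## 3. The companion theorems

The three statements in this section are from [4]. The proofs below avoid the reduction to good drawings and the analysis of subcontractions used there. We need an observation and a classical fact.

**(S)** At a vertex of degree 3, a nowhere-zero flow sends the same value out along all three edges, since $\pm1\pm1\pm1=0$ only when the signs agree. Adjacent vertices of degree 3 send opposite values. So a graph with an odd cycle of degree-3 vertices has no nowhere-zero flow.

**(K)** (van Kampen [7], Hanani [1]) In every drawing of $K_5$ or $K_{3,3}$, two edges with no common end meet.

**Proposition 3.** *A graph of maximum degree at most 3 is universally cell 3-colorable if and only if it has a nowhere-zero flow.*

*Proof.* Components can be drawn apart, so it suffices to find an uncolorable drawing of a connected such graph $G$ with no nowhere-zero flow. If $G$ has a vertex of degree 1, any drawing works. Otherwise $G$, being neither a single vertex nor a cycle, is a subdivision of a cubic graph. Subdividing affects neither cells nor the existence of a nowhere-zero flow, so assume that $G$ is cubic.

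If $G$ were bipartite, sending 1 along every edge from one class to the other would give a nowhere-zero flow. So $G$ has an odd cycle. Draw it as a circle, with everything else outside, and apply (S) to the planarization. ∎

**Proposition 4.** *Every 4-edge-connected graph is universally cell 3-colorable.*

*Proof.* Consider an edge cut in a planarization. If both sides contain original vertices, the cut has at least four edges. Otherwise one side consists of vertices of even degree, and the cut has even size. So the dual has no loop and no triangle. Every such planar graph is 3-colorable by Grötzsch's theorem [2]. ∎

Let $K_{3,m}^+$ be the complete bipartite graph with classes $\{x_1,x_2,x_3\}$ and $B$, where $|B|=m$, together with the edge $x_1x_2$.

**Proposition 5.** *For $m\geq4$, the graph $K_{3,m}^+$ is universally cell 3-colorable but has no nowhere-zero flow.*

*Proof.* Record the amounts that $x_1,x_2,x_3$ receive from $B$ as a vector in $\mathbb Z_3^3$, with standard basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$. For a nowhere-zero flow this vector must be $\pm(1,-1,0)$. By (S) it is constant, so no such flow exists, as observed in [5].

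In any drawing, (K) gives edges $bx_i$ and $b'x_j$ that meet at a point $w$, where $b,b'\in B$ are distinct and $i\ne j$. The vectors $(1,1,1)$ and $\mathbf e_i-\mathbf e_j$ form a basis of the vectors with coordinate sum zero. Hence
$$(1,-1,0)=\sigma(1,1,1)+\delta(\mathbf e_i-\mathbf e_j)\qquad\text{with }\delta\ne0.$$

Let $b$ send $\delta$, and $b'$ send $-\delta$, along each of their edges. Then negate the values on the portions from $w$ to $x_i$ and from $w$ to $x_j$. Conservation holds at $w$, and $b,b'$ together contribute $\delta(\mathbf e_i-\mathbf e_j)$.

Let each of the other $m-2\ge2$ vertices of $B$ send a value $\pm1$ along all its edges, with these values chosen to sum to $\sigma$. Sending 1 from $x_1$ to $x_2$ completes a nowhere-zero flow on the planarization. ∎

## 4. A counterexample to the conjectured extension

A *subcontraction* of $G$ is obtained by partitioning $V(G)$, identifying each part to one vertex, and keeping exactly the edges between different parts, with multiplicity. It is conjectured in [4] that every universally cell 3-colorable graph with no subcontraction $K_{3,m}^+$, $m\ge4$, has a nowhere-zero flow.

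**Theorem 6.** *This conjecture fails for a simple graph on 26 vertices.*

*Proof.* Let $W$ be the wheel whose rim is a 5-cycle. For each of the ten pairs $\{a,c\}$ of rim vertices, add two adjacent new vertices $x_{ac},y_{ac}$ and join both to $a$ and $c$. Call these five edges a *diamond*. Let $G$ be the resulting graph.

**$G$ has no nowhere-zero flow.** By (S), in such a flow each $x_{ac}$ sends some $s\ne0$ along all its edges, and $y_{ac}$ sends $-s$. Call this assignment on a diamond *state $s$*. It delivers a net amount of zero to both $a$ and $c$. So the flow restricts to a nowhere-zero flow on $W$, contradicting (S).

**Every drawing of $G$ has a cell 3-coloring.** The ten paths $a\,x_{ac}\,c$ form a subdivision of $K_5$. By (K), two vertex-disjoint ones meet. So there are edges $xa$ and $x'b$ that meet at a point $w$, where $a\ne b$ are rim vertices and $x,x'$ are the $x$-vertices of different diamonds.

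First assign values on $W$. The three rim vertices other than $a,b$ induce a forest, so we can label them $1,1,-1$ with adjacent vertices labeled differently. Let each send its label along its three edges in $W$. Let $a$ and $b$ each send 1 to the hub. If $ab$ is an edge, give it any nonzero value.

The hub receives $1+1-1+1+1=0$, so conservation holds except at $a$ and $b$. Their net outflows are $t$ and $-t$ for some $t$, and $t\neq0$ because $W$ has no nowhere-zero flow.

Put the diamond of $x$ in state $t$, the diamond of $x'$ in state $-t$, and all other diamonds in state 1. Negate the values on the portions of $xa$ and $x'b$ from $w$ to $a$ and from $w$ to $b$. Conservation holds at $w$. Now $a$ receives $-2t=t$ from the diamonds, and $b$ receives $-t$. This is a nowhere-zero flow on the planarization.

**No $K_{3,m}^+$ is a subcontraction of $G$.** An edge cut that splits the rim separates at least four pairs of rim vertices, so it has at least eight edges. A cut that separates the hub from the whole rim has at least five edges. If all of $W$ lies on one side, each diamond contributes 0, 3 or 4 edges, according as 0, 1 or 2 of its new vertices lie on the other side. Thus every cut of size 3 isolates a single new vertex.

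In a subcontraction onto $K_{3,m}^+$, each part representing a vertex of $B$ must therefore be a single new vertex. Deleting any set of new vertices leaves $G$ connected, whereas $K_{3,m}^+-B$ is disconnected. This is a contradiction. ∎

The graph $G$ has vertices of degree 3, so it does not contradict Tutte's 3-flow conjecture.

## References

1. Ch. Chojnacki (H. Hanani), Über wesentlich unplättbare Kurven im dreidimensionalen Raume, *Fund. Math.* 23 (1934), 135–142.
2. H. Grötzsch, Ein Dreifarbensatz für dreikreisfreie Netze auf der Kugel, *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* 8 (1959), 109–120.
3. D. W. Hall, A note on primitive skew curves, *Bull. Amer. Math. Soc.* 49 (1943), 935–936.
4. C. Hertrich, F. Schröder and R. Steiner, Coloring drawings of graphs, *Electron. J. Combin.* 29(1) (2022), P1.17; arXiv:2008.09692.
5. J. Li, Y. Ma, Y. Shi, W. Wang and Y. Wu, On 3-flow-critical graphs, *European J. Combin.* 100 (2022), 103451; arXiv:2003.09162 (numbering as on arXiv).
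6. W. T. Tutte, A contribution to the theory of chromatic polynomials, *Canad. J. Math.* 6 (1954), 80–91.
7. E. R. van Kampen, Komplexe in euklidischen Räumen, *Abh. Math. Sem. Univ. Hamburg* 9 (1933), 72–78.
8. K. Wagner, Über eine Erweiterung eines Satzes von Kuratowski, *Deutsche Math.* 2 (1937), 280–285.
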